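\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$c_1$-cohomological rigidity of Fano Bott manifolds]{A short proof of $c_1$-cohomological rigidity\\ for Fano Bott manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

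\begin{abstract}
Cho, Lee, Masuda, and Park proved that a Fano Bott manifold is determined, as a toric variety, by its integral cohomology ring and its first Chern class. We give a short proof, which recovers the classes of the invariant divisors directly from these data. It consists of factoring one Jacobian determinant and checking one parity.
\end{abstract}

\maketitle

\section{Introduction}

A toric structure on a closed symplectic manifold $(M,\omega)$ of dimension $2n$ is an effective Hamiltonian action of an $n$-torus. Two toric structures are regarded as the same if they differ by a symplectomorphism of $M$ and an automorphism of the torus. A given manifold can carry several of them. McDuff asked whether this can happen when $\omega$ is \emph{monotone}, that is, when $[\omega]=c_1(M)$ after rescaling.

\begin{question}[{\cite[Question~1.11]{McD}}]\label{question}
Does a closed monotone symplectic manifold carry at most one toric structure?
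\end{question}

By Delzant's theorem \cite{Del}, a toric structure turns a monotone manifold into a smooth toric Fano variety. Neither the cohomology ring nor the first Chern class depends on the structure chosen, so one may try to reconstruct the fan from them. Cho, Lee, Masuda, and Park did this for \emph{Bott manifolds}, the toric varieties obtained from a point by repeatedly projectivizing a sum of two line bundles. The purpose of this paper is to give a simpler proof of their theorem \cite[Theorem~1.2]{CLMP}. We state it in a form which also realizes the given ring isomorphism.

\begin{theorem}[Theorem~\ref{thm_body}]\label{thm_main}
Let $\varphi\colon H^*(X;\Z)\to H^*(Y;\Z)$ be a graded ring isomorphism with $\varphi(c_1(X))=c_1(Y)$, where $X$ and $Y$ are Fano Bott manifolds. Then the fans of $X$ and $Y$ are unimodularly equivalent, and $\varphi=f^*$ for an isomorphism of toric varieties $f\colon Y\to X$.
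\end{theorem}

Question~\ref{question} is then answered for Bott manifolds in the same way as in \cite{CLMP}.

\begin{corollary}[{\cite[Corollary~1.3]{CLMP}}]
A monotone symplectic manifold diffeomorphic to a Bott manifold carries at most one toric structure.
\end{corollary}

\begin{proof}
Two toric structures on $(M,\omega)$ give smooth toric Fano varieties $X$ and $Y$ with underlying manifold $M$ and first Chern class $[\omega]$. A smooth projective toric variety with the integral cohomology ring of a Bott manifold is a Bott manifold \cite[Corollary~3.5 and Theorem~5.5]{MP}. So Theorem~\ref{thm_main} applies to the identity of $H^*(M;\Z)$, and the two fans are equivalent. Since $[\omega]=c_1(M)$, each fan determines its moment polytope up to translation, and Delzant's theorem gives the claim.
\end{proof}

The proof of Theorem~\ref{thm_main} in \cite{CLMP}, the only earlier one we know of, starts from two results. One is a description of all isomorphisms between the rational cohomology rings of Bott manifolds, proved by induction by Choi, Masuda, and Murai \cite[Proposition~4.1]{CMM}. The other is Suyama's characterization of the matrices of Fano Bott manifolds \cite[Theorem~8]{Su}. The proof then introduces two operations on these matrices, computes their effect on cohomology, and uses them in a second induction to correct $\varphi$ one generator at a time.

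Our proof needs neither of the two results, no operations on matrices, and no induction. The classes of the invariant divisors of a Bott manifold come in pairs $D_i^+,D_i^-$, and the products $q_i=D_i^+D_i^-$ are defining relations of the cohomology ring. We recover each pair from its sum and its product.
\begin{enumerate}
\item The Jacobian determinant of $q_1,\dots,q_n$ is the product of the sums $z_i=D_i^++D_i^-$. Unique factorization gives the $z_i$ up to scalars, and $c_1$ fixes the scalars.
\item In the Fano case, the $z_i$ determine the homology classes $\gamma_i$ of the primitive relations, for a reason of parity.
\item The relation $q_i$ is the only quadratic relation which is $1$ on $\gamma_i$ and $0$ on the other $\gamma_j$.
\end{enumerate}
From toric geometry we use only the standard descriptions of the fan, the cohomology ring and $c_1$, and Batyrev's Fano criterion.

Several ingredients come from earlier work. The classes $z_i/2$ are the generators $y_i$ of \cite{CMM}, and the conclusion of (1) is known from \cite[Proposition~4.1]{CMM} and \cite[Theorem~2.6]{CLMP}. We fix the scalars exactly as in \cite{CLMP}, where divisibility by $2$ is also played off against coefficients in $\{0,\pm1\}$. The Jacobian is a classical invariant of a linear system of quadrics, although we have not seen it applied to Bott manifolds. Step (2) is the usual argument for the uniqueness of a Hermite normal form.

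Primitive relations have been used for related rigidity problems. Higashitani and Kurimoto \cite{HK} encode those of a Fano Bott manifold by a signed rooted forest, and prove that the cohomology ring alone determines the diffeomorphism type. Higashitani and Tu \cite{HT} use them to recover the divisor classes up to sign for certain towers of projective bundles whose fibers all have dimension at least two, a condition which excludes Bott manifolds.

Section~\ref{secBott} fixes notation, carries out (1), and defines the classes $\gamma_i$. Section~\ref{secMain} carries out (2) and (3) and completes the proof.

\section{Bott manifolds}\label{secBott}

\begin{definition}[{\cite[\S2.1]{GK}}]
A \emph{Bott manifold} of dimension $n$ is the top space of a tower $\B_n\to\B_{n-1}\to\dots\to\B_0$, in which $\B_0$ is a point and $\B_i=P(\underline{\C}\oplus\xi_i)$ for a holomorphic line bundle $\xi_i$ on $\B_{i-1}$.
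\end{definition}

A Bott manifold $X$ is a smooth projective toric variety. In a suitable basis $\mathbf e_1,\dots,\mathbf e_n$ of the lattice $\Z^n$, its fan has the $2n$ ray generators
\begin{equation}\label{eq_rays}
v_i^+=\mathbf e_i,\qquad v_i^-=-\mathbf e_i+\sum_{j>i}a_{j,i}\mathbf e_j\qquad(1\le i\le n)
\end{equation}
for some integers $a_{j,i}$. The maximal cones are $\Cone(v_1^{\ve_1},\dots,v_n^{\ve_n})$ for all choices of signs $\ve_1,\dots,\ve_n$; see \cite[\S3]{Civ}.

\subsection{Cohomology rings}

All cohomology is integral. Let $D_i^\pm\in H^2(X)$ be the class of the invariant divisor corresponding to $v_i^\pm$. By the Danilov--Jurkiewicz theorem \cite[Theorem~5.3.1]{BP}, these classes generate the ring $H^*(X)$, and the defining relations are $D_i^+D_i^-=0$ together with the $n$ coordinates of the equation
\begin{equation}\label{eq_linear}
\sum_{i,\ve}D_i^\ve\, v_i^\ve=0.
\end{equation}
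Put $x_i\coloneqq D_i^-$ and $\alpha_i\coloneqq\sum_{j<i}a_{i,j}x_j$. Then \eqref{eq_linear} reads $D_i^+=x_i-\alpha_i$, so $x_1,\dots,x_n$ is a basis of $H^2(X)$.

Let $S=\Z[x_1,\dots,x_n]$ be the symmetric algebra of $H^2(X)$. \emph{From now on, products are taken in the polynomial ring $S$.} We set
\[
z_i\coloneqq D_i^++D_i^-=2x_i-\alpha_i,\qquad q_i\coloneqq D_i^+D_i^-=x_i(x_i-\alpha_i).
\]
The $z_i$ are linearly independent, as they are triangular in the $x_i$. The first Chern class of a smooth complete toric variety is the sum of the classes of its invariant prime divisors \cite[Theorem~3.12]{Oda}. Thus
\[
H^*(X)=S/(q_1,\dots,q_n),\qquad c_1(X)=z_1+\dots+z_n.
\]

We view the elements of $S$ as polynomial functions on the lattice $L\coloneqq\Hom(H^2(X),\Z)=H_2(X)$. Since $H^2(X)$ is the abelian group generated by the $D_i^\ve$ subject to \eqref{eq_linear}, the map $\gamma\mapsto(D_i^\ve(\gamma))_{i,\ve}$ identifies $L$ with the group of linear relations among the ray generators:
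\begin{equation}\label{eq_gale}
L\cong\Big\{(k_i^\ve)\in\Z^{2n}\ \Big|\ \sum_{i,\ve}k_i^\ve v_i^\ve=0\Big\}.
\end{equation}

Now let $Y$ be a second Bott manifold, whose data we mark with a tilde, and let $\varphi\colon H^*(X)\to H^*(Y)$ be a graded ring isomorphism. We use $\varphi$ to identify $H^2(Y)$ with $H^2(X)$. Then $X$ and $Y$ have the same $n$, $S$ and $L$. Because $\varphi$ is a ring isomorphism, $q_1,\dots,q_n$ and $\wt q_1,\dots,\wt q_n$ generate the same ideal of $S$. All of these are quadratic forms, so
\begin{equation}\label{eq_m}
\wt q_i=\sum_{j=1}^n m_{ij}\,q_j\qquad\text{for some }m_{ij}\in\Z.
\end{equation}

\begin{proposition}\label{prop_sums}
If $\varphi(c_1(X))=c_1(Y)$, then $\wt z_1,\dots,\wt z_n$ is a permutation of $z_1,\dots,z_n$.
\end{proposition}

\begin{proof}
We have $\partial q_i/\partial x_j=0$ for $j>i$ and $\partial q_i/\partial x_i=z_i$. Hence $\det(\partial q_i/\partial x_j)=z_1\cdots z_n$, and likewise for $Y$. The bases $(x_j)$ and $(\wt x_j)$ differ by a matrix of determinant $\pm1$, so the chain rule and \eqref{eq_m} give
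\[
\wt z_1\cdots\wt z_n=\pm\det\Big(\frac{\partial\wt q_i}{\partial x_j}\Big)=\pm\det(m_{ij})\,z_1\cdots z_n\qquad\text{in }S.
\]
The left side is nonzero. By unique factorization in $\Q[x_1,\dots,x_n]$, there are a permutation $\sigma$ and rational numbers $\lambda_i$ with $\wt z_{\sigma(i)}=\lambda_iz_i$. The hypothesis says that $\sum_i\lambda_iz_i=\sum_iz_i$, so every $\lambda_i$ equals $1$.
\end{proof}

\subsection{Fano Bott manifolds}

A \emph{primitive collection} of a smooth complete fan is a minimal set $P$ of ray generators which does not span a cone of the fan. Its \emph{primitive relation} expresses the sum of the elements of $P$ as a combination, with positive integer coefficients, of the generators of a cone. Batyrev's criterion \cite[Proposition~2.3.6]{Bat} says that a smooth projective toric variety is Fano if and only if, for every $P$, these coefficients add up to less than $|P|$.

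\begin{lemma}\label{lem_curves}
If the Bott manifold $X$ is Fano, then there are $\gamma_1,\dots,\gamma_n\in L$ such that
\begin{equation}\label{eq_curves}
z_i(\gamma_i)=2,\qquad z_j(\gamma_i)\in\{0,-1\}\ \text{ for }j\ne i,\qquad q_j(\gamma_i)=\delta_{ij}\ \text{ for all }j.
\end{equation}
\end{lemma}

\begin{proof}
The pair $\{v_i^+,v_i^-\}$ is a primitive collection. By Batyrev's criterion, $v_i^++v_i^-$ is either zero or a ray generator, and it is clearly neither $v_i^+$ nor $v_i^-$. Let $\gamma_i\in L$ correspond to this relation under \eqref{eq_gale}. Then $D_i^+(\gamma_i)=D_i^-(\gamma_i)=1$, and for $j\neq i$ the pair $(D_j^+(\gamma_i),D_j^-(\gamma_i))$ is $(0,0)$, $(-1,0)$ or $(0,-1)$. Taking sums and products gives \eqref{eq_curves}.
\end{proof}

\section{Main Theorem}\label{secMain}

We keep the notation and the identifications of Section~\ref{secBott}.

\begin{theorem}[Theorem~\ref{thm_main}]\label{thm_body}
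If $X$ and $Y$ are Fano Bott manifolds, then every graded ring isomorphism $\varphi\colon H^*(X)\to H^*(Y)$ with $\varphi(c_1(X))=c_1(Y)$ is induced by an isomorphism of toric varieties $f\colon Y\to X$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop_sums}, we may renumber the pairs of rays of $Y$ so that $\wt z_i=z_i$ for all $i$. The triangular form \eqref{eq_rays} will not be used again for $Y$. Let $\gamma_i$ and $\wt\gamma_i$ be the classes given by Lemma~\ref{lem_curves} for $X$ and $Y$.

We claim that $\wt\gamma_i=\gamma_i$. Put $\eta=\wt\gamma_i-\gamma_i\in L$. By \eqref{eq_curves}, we have $|z_j(\eta)|\le1$ for every $j$. If $\eta\neq0$, let $k$ be the least index with $x_k(\eta)\ne0$. Then $\alpha_k(\eta)=0$, so $z_k(\eta)=2x_k(\eta)$ is a nonzero even integer. This contradiction proves the claim.

Evaluating \eqref{eq_m} at $\gamma_j=\wt\gamma_j$ and using \eqref{eq_curves} for both manifolds, we get
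\[
m_{ij}=\wt q_i(\gamma_j)=\wt q_i(\wt\gamma_j)=\delta_{ij}.
\]
Hence $\wt q_i=q_i$. The pairs $D_i^+,D_i^-$ and $\wt D_i^+,\wt D_i^-$ therefore have the same sum and the same product in the integral domain $S$, so they agree up to order. After interchanging the names of $\wt v_i^{\,+}$ and $\wt v_i^{\,-}$ where necessary, we have $\wt D_i^\ve=D_i^\ve$ for all $i$ and $\ve$.

By \eqref{eq_gale}, the families $(\wt v_i^{\,\ve})$ and $(v_i^\ve)$ now satisfy the same linear relations. Each of them generates $\Z^n$, so $\wt v_i^{\,\ve}\mapsto v_i^\ve$ defines an element of $\mathrm{GL}(n,\Z)$. It maps the fan of $Y$ onto the fan of $X$, because in both fans a maximal cone is a choice of one ray from each pair. The resulting toric isomorphism $f\colon Y\to X$ satisfies $f^*D_i^\ve=\wt D_i^\ve=\varphi(D_i^\ve)$. As the $D_i^\ve$ generate $H^*(X)$, we conclude that $f^*=\varphi$.
\end{proof}

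\begin{remark}\label{rem_unit}
The Fano hypothesis was used only to obtain \eqref{eq_curves}. It is enough to assume that, for both $X$ and $Y$, every coefficient in the primitive relations equals $1$; this is condition (U) of \cite{HT}. Indeed, $v_i^++v_i^-$ is then a sum of ray generators containing at most one from each pair. If $j$ is the least index occurring in this sum, then the $j$-th coordinate of the sum is $\pm1$, so $j>i$ by \eqref{eq_rays}. The proof of Lemma~\ref{lem_curves} then goes through unchanged. Thus Theorem~\ref{thm_body} also covers some Bott manifolds which are not Fano, such as the threefold with $a_{2,1}=a_{3,1}=1$ and $a_{3,2}=0$, for which $v_1^++v_1^-=v_2^++v_3^+$.
\end{remark}

\begin{remark}
A coefficient $2$ cannot be allowed in Remark~\ref{rem_unit}. Let $X$ and $Y$ be the Hirzebruch surfaces with $a_{2,1}=0$ and $a_{2,1}=2$. They are not isomorphic, yet $x_1\mapsto\wt x_1$, $x_2\mapsto\wt x_2-\wt x_1$ is a $c_1$-preserving ring isomorphism \cite[Example~2.8]{CLMP}. Here $\wt z_i=z_i$, as Proposition~\ref{prop_sums} predicts. However, $(z_1,z_2)$ takes the values $(2,0)$ and $(2,-2)$ on the first primitive relations of $X$ and $Y$. The difference is even, so the parity argument does not apply.
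\end{remark}

\end{document}
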